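# Potential-independent width bounds and the spin content of the $\Sigma_b(6097)^\pm$ and $\Xi_b(6227)^-$ peaks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strong decays of the $\lambda$-mode $P$-wave bottom baryons in $\mathbf 6_F$ are studied in the nonrelativistic chiral quark model without choosing a confining potential. We derive one inequality that the decay amplitudes obey for every local three-body potential. It limits the width of the light spin $j=2$ doublet into ground-state baryons to about 40 MeV for $\Sigma_b(6097)$ and 23 MeV for $\Xi_b(6227)$, close to the measured 30 and 20 MeV. We then bound the yields of the five $P$-wave states for arbitrary configuration mixing. Under stated conditions on the dipole strength, the production and the intrinsic width, each peak contains both $J^P=3/2^-$ and $5/2^-$. Their yield ratio lies between $1/3$ and $1$ for every mixing angle, and $5/2^-$ is the largest component.

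## I. INTRODUCTION

In 2018 the LHCb collaboration found the $\Xi_b(6227)^-$ in the $\Lambda_b^0K^-$ and $\Xi_b^0\pi^-$ spectra [1], and the $\Sigma_b(6097)^\pm$ in the $\Lambda_b^0\pi^\pm$ spectra [2]. The current parameters, in MeV, are [2,3]

$$
\begin{aligned}
\Xi_b(6227)^-:&\quad m=6227.9\pm0.8\pm0.5, &\Gamma&=19.9\pm2.1\pm1.5,\\
\Sigma_b(6097)^-:&\quad m=6098.0\pm1.7\pm0.5, &\Gamma&=28.9\pm4.2\pm0.9,\\
\Sigma_b(6097)^+:&\quad m=6095.8\pm1.7\pm0.4, &\Gamma&=31.0\pm5.5\pm0.7 .
\end{aligned}\tag{1}
$$

The two $\Sigma_b(6097)$ widths average to $29.7\pm3.4$ MeV. Neither spin has been measured.

Wang, Lü and Zhong [4] calculated the decays in the chiral quark model with oscillator wave functions. They assigned both peaks to $j=2$ states but could not decide between $J^P=3/2^-$ and $5/2^-$. Calculations in the $^3P_0$ model leave the same choice open [5,6]. Other studies favor $3/2^-$ [7,8], a mixture of the two $3/2^-$ states [9], or a $1/2^-$ molecule in the case of $\Xi_b(6227)$ [10]. LHCb noted that a peak could hold several states [2], and a recent QCD sum rule analysis proposes that each may be an unresolved $j=2$ doublet [11].

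These conclusions rest on widths that vary strongly between calculations. The $j=0$ $\Sigma_b$ state, for example, is 6 MeV wide in Ref. [4] and about 260 MeV wide in Ref. [9]. An isolated doublet is produced with weights $2J+1$ [12], but mixing with the $j=1$ states changes those weights by an amount that depends on the widths.

In this work we replace the calculation in one potential by bounds that hold for all of them, and use the bounds to control the mixing. The tools are the ground-state representation behind the $f$-sum rule [13], Siegert's use of the continuity equation [14], and gap bounds of the Bertlmann–Martin type [15]. Bounds on heavy-hadron pion couplings have previously been obtained from Adler–Weisberger sum rules [16]. To our knowledge, the inequality (14) and the limits on the spin content that follow from it are new.

The states are defined in Sec. II. The bounds are derived in Sec. III and applied to the two peaks in Sec. IV. Section V is a summary.

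## II. SPECTROSCOPY

The spatial wave functions are eigenfunctions of

$$
H=\sum_{n=1}^3\frac{\mathbf p_n^2}{2m_n}+V(\mathbf r_1,\mathbf r_2,\mathbf r_3),\qquad m_1=m_2=m,\quad m_3=m_b . \tag{2}
$$

Here $V$ is any real, local, confining potential that is invariant under translations, rotations, parity and the exchange $1\leftrightarrow2$. Three-body forces are allowed. As in Ref. [4], spin-dependent forces enter through the physical masses and the mixing, and not through the spatial wave functions. For the $\Xi_b$ family we use SU(3)-symmetric spatial wave functions.

Let $\psi_0>0$ be the ground state. Write $\langle\cdots\rangle$ for the average with weight $\psi_0^2$, and $\|\chi\|^2=\langle\chi^2\rangle$. The $\lambda$-mode $P$ level lies at excitation energy $\Delta$. Its Cartesian wave functions are $u_k\psi_0$, where the $u_k$ are real and symmetric under $1\leftrightarrow2$, with $\langle u_ku_l\rangle=\delta_{kl}$. Integrating the Schrödinger equation by parts gives, for any function $\chi$ of the internal coordinates,

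$$
\sum_n\frac{\langle\nabla_n\chi\cdot\nabla_nu_k\rangle}{2m_n}=\Delta\,\langle\chi u_k\rangle . \tag{3}
$$

The potential has dropped out of this identity.

Define $T_{ik}=(m\Delta)^{-1/2}\,\partial u_k/\partial r_{1i}$. Let $\tau=T_{kk}/3$, let $\tilde T$ be the symmetric traceless part of $T$, and let $\epsilon^2=\langle\tilde T_{ik}\tilde T_{ik}\rangle/3$. Put $\chi=u_k$ in Eq. (3) and sum over $k$. The two light quarks contribute equally and the $b$ quark contributes a nonnegative term. Hence $\langle T_{ik}T_{ik}\rangle\le3$, and

$$
\|\tau\|^2+\epsilon^2\le1 . \tag{4}
$$

Let $\mathbf r$ be the position of quark 1 relative to the center of mass, and choose the sign of $u_k$ so that $\alpha_0=\langle\tau\rangle\ge0$. Taking $\chi=r_z$ gives $\alpha_0^2=4m\Delta\langle u_zr_z\rangle^2$. Thus $\alpha_0^2(1+2m/m_b)$ is the fraction of the Thomas–Reiche–Kuhn dipole sum rule carried by the $P$ level. For harmonic forces this fraction is 1 and $\alpha_0\simeq0.94$.

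Our upper bounds on the amplitudes need nothing further. The lower bounds use the following condition.

**Condition A.** The $P$ level is the first excited level of $H$, and $\alpha_0\ge0.8$. The latter means that it carries at least about 72% of the dipole sum rule.

The first part of this condition and the variational principle give, for any function $\chi(\mathbf r)$,

$$
\operatorname{Var}\chi\equiv\langle\chi^2\rangle-\langle\chi\rangle^2\le\frac{\langle|\nabla\chi|^2\rangle}{2m\Delta}. \tag{5}
$$

In $\mathbf 6_F$ the light pair has spin 1, which couples with the orbit to $j=0,1,2$. We describe these states by a normalized tensor $t_{ik}$, with $i$ the spin index and $k$ the orbital index. It equals $\delta_{ik}/\sqrt3$ for $j=0$, is antisymmetric for $j=1$, and is symmetric and traceless for $j=2$.

Adding the $b$ spin gives two $1/2^-$ states ($j=0,1$), two $3/2^-$ states ($j=1,2$) and one $5/2^-$ state ($j=2$). States of equal $J$ may mix arbitrarily.

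## III. STRONG DECAY

### A. Amplitudes and widths

To order $1/m$, the axial quark–meson coupling [17,18] is

$$
H_m=\frac{g}{2f}\sum_{n=1,2}\lambda^a_n\,\boldsymbol\sigma_n\cdot\Big[\mathbf q\,e^{-i\mathbf q\cdot\mathbf r_n}-\frac{\omega}{2m}\{\mathbf p_n,e^{-i\mathbf q\cdot\mathbf r_n}\}\Big], \tag{6}
$$

where $(\omega,\mathbf q)$ is the meson four-momentum, $f$ is its decay constant and $\lambda^a$ is a flavor matrix.

Both light quarks have the same spatial matrix element between $u_k\psi_0$ and $\psi_0$. After the center of mass is separated, this element is $GA_{ik}$. Here $G=1+\omega/(E_f+M_f)$ is the recoil factor of Ref. [4], with $E_f$ and $M_f$ the energy and mass of the final baryon, and

$$
A_{ik}=q_i\varrho_k-\frac{\omega}{G}\mathcal J_{ik},\qquad
\varrho_k=\langle u_ke^{-i\mathbf q\cdot\mathbf r}\rangle,\qquad
\mathcal J_{ik}=-i\sqrt{\frac{\Delta}{4m}}\,\langle T_{ik}e^{-i\mathbf q\cdot\mathbf r}\rangle . \tag{7}
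$$

Rotations and parity allow only $\delta_{ik}$ and $Q_{ik}=\hat q_i\hat q_k-\delta_{ik}/3$ in $\mathcal J_{ik}$. To find the coefficients, we contract with these tensors and average over $\hat{\mathbf q}$. Writing $\phi_\ell=j_\ell(qr)$ for the spherical Bessel functions, we obtain

$$
\begin{gathered}
\mathcal J_{ik}=-i\sqrt{\frac{\Delta}{4m}}\Big(\alpha\,\delta_{ik}-\frac32\beta\,Q_{ik}\Big),\qquad
\varrho_k=-i\hat q_k\langle\mathbf u\cdot\hat{\mathbf r}\,\phi_1\rangle,\\
\alpha=\langle\tau\phi_0\rangle,\qquad \beta=\langle\hat r_i\tilde T_{ik}\hat r_k\,\phi_2\rangle .
\end{gathered}\tag{8}
$$

Now put $\chi=e^{-i\mathbf q\cdot\mathbf r}$ in Eq. (3). The center-of-mass terms cancel because $\sum_n\nabla_nu_k=0$. What remains is the continuity equation $\Delta\varrho_k=q_i\mathcal J_{ik}$, or

$$
\langle\mathbf u\cdot\hat{\mathbf r}\,\phi_1\rangle=\sqrt\kappa\,(\alpha-\beta),\qquad \kappa=\frac{q^2}{4m\Delta}. \tag{9}
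$$

It follows that $A_{ik}=-iq\sqrt\kappa\,(d\,Q_{ik}-s\,\delta_{ik})$, where the $D$- and $S$-wave amplitudes are

$$
\begin{gathered}
d=\alpha+c\beta,\qquad s=z\alpha+\frac\beta3,\\
c=\frac{3y}{2}-1,\qquad z=y-\frac13,\qquad y=\frac{\omega\Delta}{Gq^2}.
\end{gathered}\tag{10}
$$

We treat the final doublets $\Sigma_b^{(*)}$ and $\Xi_b^{\prime(*)}$ as degenerate and sum over their members. The widths then depend on $j$ but not on $J$ [19].

The spin factor is $A_{ik}t_{ik}$ for a final baryon in $\bar{\mathbf 3}_F$, and $\varepsilon_{nil}A_{ik}t_{lk}$ for one in $\mathbf 6_F$. For $j=0,1,2$, the angular averages of their squares, in units of $q^2\kappa$, are

- $3s^2,\ 0,\ 2d^2/15$ for $\bar{\mathbf 3}_F$;
- $0,\ 2s^2+d^2/9,\ d^2/5$ for $\mathbf 6_F$.

Each is multiplied by $wg^2q/(8\pi f^2)$, where $w$ is the flavor weight listed in Table I. The remaining factor $G^2(E_f+M_f)/2M_i$, with $M_i$ the initial mass, differs from 1 by less than 0.2% and is dropped.

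Denote the partial widths into $\bar{\mathbf 3}_F$ and $\mathbf 6_F$ by $\gamma_j$ and $\gamma_j'$. For each channel,

$$
\gamma_0=\tfrac{45}{2}Us^2,\qquad \gamma_1=0,\qquad \gamma_2=Ud^2, \tag{11}
$$

$$
\gamma_0'=0,\qquad \gamma_1'=U\big(15s^2+\tfrac56d^2\big),\qquad \gamma_2'=\tfrac32Ud^2, \tag{12}
$$

with

$$
U=\frac{w\,g^2q^3\kappa}{60\pi f^2}. \tag{13}
$$

The total width is denoted by $\Gamma_j$.

### B. Bounds on the amplitudes

For every potential in Eq. (2) and every $q$, the two form factors satisfy

$$
\boxed{\ \Big(|\alpha|+\sqrt{\tfrac52}\,|\beta|\Big)^2+\kappa\,(\alpha-\beta)^2\le1\ } \tag{14}
$$

To prove this, note that $(\hat r_i\tilde T_{ik}\hat r_k)^2\le\frac23\tilde T_{ik}\tilde T_{ik}$. The Cauchy–Schwarz inequality applied to Eq. (8) then gives

$$
|\alpha|\le\|\tau\|\,\|\phi_0\|,\qquad |\beta|\le\sqrt2\,\epsilon\,\|\phi_2\| . \tag{15}
$$

By Eq. (4) and a second use of the Cauchy–Schwarz inequality, the first term of Eq. (14) is at most $\|\phi_0\|^2+5\|\phi_2\|^2$. By Eq. (9) and $\langle\mathbf u^2\rangle=3$, the second term is at most $3\|\phi_1\|^2$. The sum is at most 1 because $\sum_\ell(2\ell+1)j_\ell(x)^2=1$ for every $x$. This proves Eq. (14).

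For any real $c$, set $h=c(1+\kappa)+\kappa$. Then

$$(1+\kappa)(\alpha+c\beta)=(\alpha+h\beta)+\kappa(\alpha-\beta),$$

$$|\alpha+h\beta|\le\max\Big(1,\sqrt{\tfrac25}\,|h|\Big)\Big(|\alpha|+\sqrt{\tfrac52}\,|\beta|\Big).$$

Combining these with Eq. (14), again by the Cauchy–Schwarz inequality, we find

$$
d^2\le K(c),\qquad s^2\le z^2K\Big(\frac1{3z}\Big),\qquad
K(c)=\frac{\kappa+\max(1,\,2h^2/5)}{(1+\kappa)^2}. \tag{16}
$$

In the pion channels below, $K(c)=1/(1+\kappa)$ for the $D$ wave. In particular,

$$
\Gamma[\Sigma_b(j=2)\to\Lambda_b\pi]\le\frac{g^2q^5}{15\pi f^2\,(4m\Delta+q^2)} . \tag{17}
$$

This bound is nearly the best possible. An oscillator with a static $b$ quark and a tightly bound light pair has $\beta=0$ and $d^2=e^{-\kappa}$. For $\Sigma_b(6097)$ this is 90% of the limit.

We now assume Condition A and derive lower bounds. Let $x=qr$ and $F=\langle\phi_0\rangle$. Apply Eq. (5) to $\chi=r_i$, $x^2$ and $\phi_0$, and use $|j_\ell(x)|\le x^\ell/(2\ell+1)!!$ and $j_0(x)\ge1-x^2/6$. This gives

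$$
\begin{gathered}
\langle x^2\rangle\le6\kappa,\qquad \langle x^4\rangle\le\langle x^2\rangle^2+8\kappa\langle x^2\rangle\le84\kappa^2,\qquad F\ge1-\kappa,\\
\operatorname{Var}\phi_0\le2\kappa\|\phi_1\|^2\le\tfrac43\kappa^2,\qquad \|\phi_2\|^2\le\tfrac{84}{225}\kappa^2 .
\end{gathered}\tag{18}
$$

For the $S$ wave, write $s=z\alpha_0F+z\langle(\tau-\alpha_0)(\phi_0-F)\rangle+\beta/3$. Equation (4) gives $\operatorname{Var}\tau+\epsilon^2\le1-\alpha_0^2$. For $z>0$, Eqs. (15) and (18) therefore imply

$$
s\ge z\alpha_0(1-\kappa)-\kappa\sqrt{1-\alpha_0^2}\,\sqrt{\tfrac43z^2+\tfrac{56}{675}} . \tag{19}
$$

For the $D$ wave we use $0\le1-j_0(x)\le x/\pi$. The upper inequality holds because $x^2/\pi-x+\sin x$ vanishes at $x=0$, is symmetric about $\pi/2$, and is nondecreasing on $[0,\pi/2]$ and on $[\pi,\infty)$. Write $d=\alpha_0-\langle\tau(1-\phi_0)\rangle+c\beta$. Equations (4), (15) and (18), together with $\|\phi_2\|^2\le1/5$, give

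$$
d\ge\alpha_0-\sqrt{\frac{6\kappa}{\pi^2}+\frac{2c^2}{5}} . \tag{20}
$$

Both lower bounds increase with $\alpha_0$ for $\kappa<1$, so we may evaluate them at $\alpha_0=0.8$.

### C. Yields for arbitrary mixing

At leading order in $1/m_b$, fragmentation leaves the $b$ spin untouched [12]. For an unpolarized $b$ quark, the initial density matrix is therefore that of the light system times the unit matrix in the $b$ spin.

Rates integrated over the decay angles depend only on the rotational average of this matrix. By Schur's lemma the average is diagonal in $j$, with one population $p_j$ for each magnetic substate. Different $J$ do not interfere in these rates.

For $J=1/2$ or $3/2$, only one of the two basis states decays to $\bar{\mathbf 3}_F$. Label it by its light spin $v$, which is 0 or 2 respectively. The other state has $j=1$. We use the Weisskopf–Wigner Hamiltonian $H_{\rm eff}=M-i\Gamma/2$, where $\Gamma=\operatorname{diag}(\Gamma_v,\Gamma_1)$ and $M$ is an arbitrary Hermitian matrix.

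The yield in the $\bar{\mathbf 3}_F$ channels is $Y_J=(2J+1)\gamma_vX_{vv}$, with

$$X=\int_0^\infty dt\,e^{-iH_{\rm eff}t}Pe^{iH_{\rm eff}^\dagger t},\qquad P=\operatorname{diag}(p_v,p_1).$$

This matrix obeys $i[M,X]+\frac12\{\Gamma,X\}=P$. Eliminating its off-diagonal element leaves

$$
\begin{gathered}
\Gamma_vX_{vv}+W(X_{vv}-X_{11})=p_v,\qquad \Gamma_1X_{11}-W(X_{vv}-X_{11})=p_1,\\
W=\frac{|M_{v1}|^2(\Gamma_v+\Gamma_1)}{(M_{vv}-M_{11})^2+(\Gamma_v+\Gamma_1)^2/4}\ge0 .
\end{gathered}\tag{21}
$$

The solution is

$$
X_{vv}=\frac{p_v\Gamma_1+W(p_v+p_1)}{\Gamma_v\Gamma_1+W(\Gamma_v+\Gamma_1)} . \tag{22}
$$

For all masses and mixing angles, $X_{vv}$ thus lies between $p_v/\Gamma_v$ and $(p_v+p_1)/(\Gamma_v+\Gamma_1)$. The $5/2^-$ state has no partner to mix with, so $Y_{5/2}=6p_2\gamma_2/\Gamma_2$.

**Condition B.** The $b$ quark is unpolarized and $p_0=p_1=p_2\equiv p$.

The populations are equal if the light pair is produced unpolarized and uncorrelated with its orbit, as in statistical hadronization. Under Condition B,

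$$
R\equiv\frac{Y_{3/2}}{Y_{5/2}}\quad\text{lies between}\quad\frac23\quad\text{and}\quad\frac43\,\frac{\Gamma_2}{\Gamma_1+\Gamma_2}, \tag{23}
$$

$$
Y_{1/2}\le\max\Big\{2p,\ \frac{4p\,\gamma_0}{\Gamma_0+\Gamma_1}\Big\}\le4p . \tag{24}
$$

Without mixing, $R=2/3$ for any populations. The same spin counting predicts $\Sigma_b^*/\Sigma_b=2$, and the fitted yields of Ref. [2] give $2.00\pm0.11$ and $2.28\pm0.16$ for the two charges.

## IV. RESULTS AND DISCUSSIONS

We take $m=330$ MeV, $f_\pi=92.2$ MeV, $f_K=110$ MeV, $m_\pi=138$ MeV and $m_K=493.7$ MeV. The five states are assumed to lie near the observed peak, as in Refs. [4,20], and all widths are evaluated at the peak energy. We identify $\Delta$ with the distance from the peak to the spin-averaged sextet ground state.

The coupling can be fixed without a potential. Equation (6) gives

$$\Gamma[\Sigma_b^*\to\Lambda_b\pi]=\frac{g^2q^3F^2}{6\pi f^2}.$$

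The measured $\Gamma[\Sigma_b^{*+}]=9.34\pm0.54$ MeV [2], with $q=155$ MeV, gives $g^2F^2=0.40$. At this momentum Eq. (18) gives $0.93\le F\le1$. Hence $0.40\le g^2\le0.47$, with a 6% experimental error.

We quote all widths at $g^2=0.47$. They scale with $g^2$, so the upper bounds remain valid for smaller $g$, and bounds on ratios of widths do not depend on $g$.

Condition A can be checked against the decay $\Xi_b(6087)^0\to\Xi_b'\pi$, taking this state as the $1/2^-$ member of $\bar{\mathbf 3}_F$. The decay is close to threshold, so $\alpha\simeq\alpha_0$ and $\beta\simeq0$. Its width is $\frac{15}2Us^2$, summed over the charged and neutral pion with $w=2$ and $1$. With $\Delta=300$ MeV and 5932 MeV for the unobserved $\Xi_b^{\prime0}$, this is about $2.1\,\alpha_0^2$ MeV. The measured $2.43\pm0.52$ MeV [21] gives $\alpha_0=1.08\pm0.12$, which is consistent with a saturated sum rule.

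**TABLE I.** Kinematics and upper bounds on the $j=2$ partial widths. The first two rows have $M_i=6097$ and $\Delta=271$; the last three have $M_i=6228$ and $\Delta=280$. Masses, momenta and widths are in MeV.

| Channel | $M_f$ | $w$ | $q$ | $\kappa$ | $y$ | $U$ | $K(c)$ | Bound |
|---|---|---|---|---|---|---|---|---|
| $\Lambda_b\pi$ | 5619.6 | 4 | 439.1 | 0.539 | 0.622 | 53.5 | 0.650 | 34.8 |
| $\Sigma_b^{(*)}\pi$ | 5826 | 8 | 228.0 | 0.145 | 1.358 | 4.04 | 0.873 | 5.3 |
| $\Xi_b\pi$ | 5794 | 3 | 397.1 | 0.427 | 0.720 | 23.5 | 0.701 | 16.5 |
| $\Lambda_bK$ | 5619.6 | 2 | 337.9 | 0.309 | 1.393 | 4.91 | 0.883 | 4.3 |
| $\Xi_b^{\prime(*)}\pi$ | 5948 | 3 | 238.1 | 0.153 | 1.328 | 1.82 | 0.867 | 2.4 |

Some of the conclusions below use one further input.

**Condition C.** The intrinsic $j=2$ width is at least 21 MeV for $\Sigma_b$ and at least 9 MeV for $\Xi_b'$.

These values are about 70% and 45% of the measured peak widths. The margin allows for broadening by the doublet splitting, which is estimated at 11–12 MeV [11].

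### A. $\Sigma_b(6097)^\pm$ and the $P$-wave $\Sigma_b$ states

Besides the channels in Table I, the mode $\Lambda_b(1P)\pi$ is open [22]. Our bounds do not cover it, so we add its lowest-order value. The orbital state is a spectator in this decay, and all five states receive the same width, $g^2q^3/(6\pi f^2)=4.3$ MeV at $q=113$ MeV.

Including this term, Eqs. (11), (12) and (16) give

$$
\Gamma_2\le40.1+4.3=44.4\ \text{MeV},\qquad \Gamma_1\le62.9\ \text{MeV},\qquad \gamma_0\le114\ \text{MeV}. \tag{25}
$$

The measured width is two thirds of the first limit. Under Condition A, Eq. (19) gives $s\ge0.594$ in $\Sigma_b^{(*)}\pi$, and Eq. (20) gives $d\ge0.226$ in $\Lambda_b\pi$. Therefore

$$
\Gamma_1\ge25.7\ \text{MeV},\qquad \gamma_2\ge2.7\ \text{MeV},\qquad \Gamma_1/\Gamma_2\ge0.57 . \tag{26}
$$

#### 1. $J^P=5/2^-$ state

This state produces a Breit–Wigner peak of height $12p\gamma_2/(\pi\Gamma_2^2)$ in the $\Lambda_b\pi$ spectrum. Its other partial widths sum to at most 9.6 MeV. The function $\gamma_2/(\gamma_2+9.6\ \text{MeV})^2$ has a single maximum, so its minimum on $2.7\le\gamma_2\le34.8$ MeV is at an endpoint. This gives $6\gamma_2/\Gamma_2^2\ge0.105\ \text{MeV}^{-1}$.

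Suppose that the observed peak were instead a single resonance of spin $J$, with the same population per substate. Its height would be at most $2(2J+1)p/(\pi\Gamma_{\rm obs})$, with $\Gamma_{\rm obs}=29.7$ MeV. Under Conditions A and B,

$$
\frac{\text{height of the }5/2^-\text{ peak}}{\text{height of that resonance}}\ge\frac{3.1}{2J+1}. \tag{27}
$$

A spin-$1/2$ assignment would require a second, taller peak nearby. A spin-$3/2$ assignment would require one of comparable height. LHCb reports only one structure in this region [2], so we infer that the $5/2^-$ state is part of it. This last step is a comparison with the published spectrum, not a new fit.

#### 2. $J^P=3/2^-$ states

Under Conditions A and B, Eqs. (23) and (26) give $R\le(4/3)/1.57<0.85$. With Condition C, Eq. (25) also gives $R\ge\frac43\cdot21/(21+62.9)>1/3$. For every potential allowed by these conditions and every mixing angle,

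$$
\frac13<\frac{Y_{3/2}}{Y_{5/2}}<0.85 . \tag{28}
$$

The $5/2^-$ state thus supplies between 54% and 75% of the combined signal of these two spins. Neither spin can describe that signal alone.

#### 3. $J^P=1/2^-$ states

Equations (24)–(26) give $Y_{1/2}\le4p\cdot114/(114+4.3+25.7)<3.2p$. With Condition C, we have $Y_{5/2}\ge6p\,(1-9.6/21)>3.2p$. Hence the $5/2^-$ state has the largest yield of the three spins, even if the whole $1/2^-$ signal falls under the peak.

### B. $\Xi_b(6227)^-$ and the $P$-wave $\Xi_b'$ states

Here the $\Xi_b(1P)\pi$ mode is at threshold and is negligible. The partial widths $\gamma_j$ and the yields refer to the sum of $\Xi_b\pi$ and $\Lambda_bK$. The ratio $R$ is the same in each of these channels. Equation (16) gives

$$
\gamma_2\le20.8\ \text{MeV},\qquad \Gamma_2\le23.2\ \text{MeV},\qquad \Gamma_1\le24.8\ \text{MeV}. \tag{29}
$$

The measured $19.9\pm2.6$ MeV is close to the largest $j=2$ width that any potential can produce.

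Under Condition A, we find $s\ge0.564$ in $\Xi_b^{\prime(*)}\pi$ and $d\ge0.288$ in $\Xi_b\pi$. Therefore

$$
\Gamma_1\ge8.7\ \text{MeV},\qquad \gamma_2\ge1.9\ \text{MeV},\qquad \Gamma_1/\Gamma_2\ge0.375 . \tag{30}
$$

The endpoint argument used above now gives $6\gamma_2/\Gamma_2^2\ge0.23\ \text{MeV}^{-1}$. The right side of Eq. (27) becomes $4.6/(2J+1)$. A nearby $5/2^-$ peak would therefore be taller than the observed one under either a spin-$1/2$ or a spin-$3/2$ assignment.

Under Conditions A–C, Eqs. (23), (29) and (30) give

$$
0.35<\frac{Y_{3/2}}{Y_{5/2}}<0.97 . \tag{31}
$$

Moreover, $Y_{5/2}\ge6p\,(1-2.4/9)>4p\ge Y_{1/2}$. The $5/2^-$ state is again the largest component.

### C. Comparison with earlier work

Our vertex differs from the one printed in Ref. [4], where $\mathbf p_n$ stands to the left of the plane wave. That ordering raises $G$ from 1.04 to about 1.7 in $\Lambda_b\pi$, and moves $y$ close to the zero of $s$ at $y=1/3$.

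For an oscillator with $\Delta=300$ MeV, it gives $\gamma_0/\gamma_2=\frac{45}2z^2\simeq0.17$, matching the published $6.0/35.2$. The symmetric ordering of Eq. (6), which is the one that follows from the axial current, gives 2.8. This indicates that the narrow $j=0$ $\Sigma_b$ state of Ref. [4] is an effect of the ordering. Because the vertex and coupling differ, the widths of that work need not obey our numerical bounds.

Reference [4] proposed to choose between $3/2^-$ and $5/2^-$ by searching in $\Sigma_b\pi$ and $\Sigma_b^*\pi$. By Eq. (28) both spins are present, so both modes should appear. These channels also contain the $j=1$ doublet. Allowing for the range of $g^2$, its width before mixing is about 22–63 MeV for $\Sigma_b$ and 7–25 MeV for $\Xi_b'$.

Equation (14) is exact for the Hamiltonian (2), but the width bounds are statements within the quark model. They do not include relativistic corrections [23], distortion of the wave functions by spin forces, mixing with other multiplets, or $1/m_b$ corrections to production. The yields are integrated over decay angles, so a comparison with data must correct for acceptance.

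## V. SUMMARY

In the nonrelativistic chiral quark model, the decay amplitudes of the $\lambda$-mode $P$-wave bottom baryons obey the inequality (14) for every local three-body potential. With the coupling fixed by the $\Sigma_b^*$ width, the $j=2$ widths into ground-state baryons cannot exceed about 40 MeV at the mass of $\Sigma_b(6097)$, or about 23 MeV at the mass of $\Xi_b(6227)$.

Under Conditions A–C, each peak contains both $J^P=3/2^-$ and $J^P=5/2^-$. Their yield ratio is $2/3$ without mixing and stays between $1/3$ and $1$ for every mixing angle. The $5/2^-$ state is the largest component of both peaks.

Future fits to the $\Lambda_b\pi$, $\Lambda_bK$ and $\Xi_b\pi$ spectra should therefore include both members of the doublet. Such fits can test Eqs. (28) and (31) directly.
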